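\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cA{\mathscr{A}}
\newcommand\cH{\mathscr{H}}
\newcommand\cI{\mathscr{I}}
\newcommand\cJ{\mathscr{J}}
\newcommand\cL{\mathscr{L}}
\newcommand\cQ{\mathscr{Q}}
\newcommand\cR{\mathscr{R}}
\newcommand\cU{\mathscr{U}}
\newcommand\hu{\mathfrak{h}^1}
\newcommand\fX{\mathfrak{X}}
\newcommand\BR{\mathbb{R}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\opnorm[2]{|\!|\!| #1 |\!|\!|_{#2}}

\begin{document}

\title[The modified Riesz--Hardy space]{An elementary approach to the modified\\ Riesz--Hardy space on nondoubling manifolds}
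\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Riemannian manifold with bounded geometry and spectral gap. Martini, Meda and Vallarino proved that their Hardy type space $\fX^{1/2}(M)$ consists of the functions in the local Hardy space $\hu(M)$ with integrable Riesz transform. We give a short proof, based on the binomial series and on the small time Gaussian bounds for the heat kernel and its gradient. The same tools show that this space has no atomic decomposition, for every such $M$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of C.~Fefferman and E.M.~Stein \cite{FS}, the Hardy space on $\BR^n$ may be described either by maximal functions or by the formula
\[
H^1(\BR^n)=\{f\in L^1(\BR^n): |\nabla(-\Delta)^{-1/2}f|\in L^1(\BR^n)\}.
\]
A third description, by atoms, is due to R.R.~Coifman \cite{Coi} and R.~Latter \cite{La}. All three have counterparts on a Riemannian manifold, where they need not agree. For the theory under the doubling condition we refer to \cite{CW,AMR}.

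\medskip

Our setting is a complete manifold $M$ with positive injectivity radius, Ricci curvature bounded from below and spectral gap. Such a manifold is never doubling. It carries an atomic local Hardy space $\hu(M)$, modelled on that of D.~Goldberg \cite{Go} and developed by M.~Taylor \cite{T} and by S.~Meda and S.~Volpi \cite{MVo}. Let $\cL$ be the positive Laplace--Beltrami operator, let $\cR=\nabla\cL^{-1/2}$ be the Riesz transform, and set
\[
\cJ=(\cI+\cL)^{-1},\qquad \cU=\cL(\cI+\cL)^{-1}=\cI-\cJ.
\]
Building on \cite{MMV,Vo} and on the work of D.~Celotto and Meda on graphs \cite{CM}, A.~Martini, Meda and M.~Vallarino introduced the spaces $\fX^\gamma(M)=\cU^\gamma[\hu(M)]$, $\gamma>0$, and proved \cite[Theorem~5.3]{MaMV} that
\begin{equation}\label{f: main}
\fX^{1/2}(M)=\{f\in\hu(M): |\cR f|\in L^1(M)\}.
\end{equation}

Their argument has several layers. The heat semigroup is first shown to be uniformly bounded and strongly continuous on $\hu(M)$, by means of the parabolic Harnack inequality, $\hu$--$\mathfrak{bmo}$ duality and finite propagation speed. The holomorphic calculus of sectorial operators is then applied on $\hu(M)$ and on $L^1(M)$. Next, $(\sigma+\cL)^{-1/2}$ is shown to map $L^1(M)$ to $\hu(M)$ for large $\sigma$, using the wave propagator and Bessel functions. Finally, an endpoint bound for the local Riesz transform and an $L^1$ Sobolev inequality are quoted. Later the same authors and G.~Veronelli \cite{MaMVV} showed that $\hu(M)$ may be replaced by $L^1(M)$ in \eqref{f: main}. Their proof of this refinement, which we do not reprove, adds the main theorem of \cite{MVe} to the semigroup theory of \cite{MaMV}.

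\medskip

The purpose of this paper is to prove \eqref{f: main}, in the same generality, with no semigroup theory or functional calculus on $\hu(M)$. There are two observations. The first is that $\cJ$ is a contraction of $L^1(M)$ with range in $\hu(M)$. By the binomial series, $\cU^\gamma=(\cI-\cJ)^\gamma$ therefore differs from the identity by an operator from $L^1(M)$ to $\hu(M)$. Hence
\[
\fX^\gamma(M)=\hu(M)\cap\cU^\gamma[L^1(M)],
\]
and it is enough to solve the equation $\cU^{1/2}g=f$ in $L^1(M)$. The second is that, since $\cU+\cJ=\cI$, this equation has the explicit solution
\[
g=\cU^{1/2}f+\cJ^{1/2}\cL^{-1/2}f.
\]
We also prove the two inequalities that are quoted in \cite{MaMV}, so that no result on Hardy spaces or Riesz transforms is assumed. Beyond standard facts, the only inputs are the classical volume and heat kernel bounds listed in Section~\ref{s: background}.

It is also shown in \cite{MaMV} that, on noncompact symmetric spaces of real rank one, compactly supported functions are not dense in $\fX^\gamma(M)$ when $\gamma$ is not an integer. In particular the space \eqref{f: main} has no atomic decomposition there. The proof uses the Paley--Wiener theorem for the Helgason--Fourier transform; homogeneous trees had been treated in \cite{CM}. In Subsection~\ref{ss: atomic} we deduce this nondensity from the binomial series, for every $M$ in our class. We know of no earlier proof in this generality. That subsection is not needed for \eqref{f: main}.

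\medskip

Several ideas are borrowed. The use of the $L^1$ Sobolev inequality to make $\cL^{-1/2}f$ integrable, and the fact that a negative power of a shifted Laplacian maps $L^1(M)$ to $\hu(M)$, both appear in \cite[Section~5]{MaMV}. Fractional powers of $\cI-T$ for a contraction $T$, defined by the binomial series, and the decay of ergodic averages on their range, were studied by Y.~Derriennic and M.~Lin \cite{DL}. Proposition~\ref{p: local Riesz} is essentially due to E.~Russ \cite{Ru} (see also \cite[Theorem~8]{MVo}), and we prove it by the usual Calder\'on--Zygmund splitting. Proposition~\ref{p: Sobolev} is a form of P.~Buser's inequality \cite{Bu}. We prove it by combining M.~Ledoux's semigroup argument \cite{Le} with dyadic truncation as in \cite{BCLS}.

\medskip

The letters $C$ and $c$ stand for positive constants whose values may change between occurrences. Unless otherwise indicated, they depend only on $M$ and $\gamma$.

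\section{Background on the manifold and the local Hardy space}\label{s: background}

Let $M$ be a complete connected noncompact Riemannian manifold of dimension~$n$, with distance $d$ and measure $\mu$. We write $B_r(x)$ for open balls, $\norm{\cdot}{p}$ for the $L^p(M)$ norm of a function or of the length of a vector field, and $\opnorm{\cdot}{p}$ for the operator norm on $L^p(M)$. Gradients are taken in the sense of distributions. Our \textbf{standing assumptions} are those of \cite{MaMV}:
\begin{enumerate}
\item[(i)] $M$ has positive injectivity radius;
\item[(ii)] $M$ has Ricci curvature bounded from below;
\item[(iii)] the bottom $b$ of the $L^2(M)$ spectrum of $\cL$ is positive.
\end{enumerate}
We use the following classical consequences of (i) and (ii).
\begin{enumerate}
\item[(a)] By Bishop's comparison theorem and Croke's inequality \cite[Proposition~14]{Cr}, there is $\nu>0$ such that, for all $x$ in $M$,
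\begin{equation}\label{f: volume}
\mu(B_r(x))\le C\,r^n\e^{\nu r}\quad (r>0),\qquad \mu(B_r(x))\ge c\,r^n\quad (0<r\le1).
\end{equation}
\item[(b)] The heat semigroup $\cH_t=\e^{-t\cL}$ has a smooth positive symmetric kernel $h_t$, and $\int_M h_t(x,y)\wrt\mu(x)=1$ \cite{Y}. It is a strongly continuous contraction semigroup on $L^1(M)$.
\item[(c)] The Li--Yau estimates hold \cite{LY,D}: for all $x,y$ in $M$ and $0<t\le1$,
\begin{equation}\label{f: Gauss}
h_t(x,y)+\sqrt t\,|\nabla_xh_t(x,y)|\le C\,t^{-n/2}\,\e^{-c\,d(x,y)^2/t}.
\end{equation}
\end{enumerate}

\begin{definition}
An \emph{atom} is a function $a$ supported in a ball $B$ of radius $r\le1$, such that $\norm{a}{2}\le\mu(B)^{-1/2}$ and either $\int_Ma\wrt\mu=0$ or $r=1$. The space $\hu(M)$ consists of the sums $f=\sum_j\lambda_ja_j$, where the $a_j$ are atoms and $\sum_j|\lambda_j|<\infty$. The norm $\norm{f}{\hu}$ is the infimum of $\sum_j|\lambda_j|$ over all such representations.
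\end{definition}

Atoms satisfy $\norm{a}{1}\le1$. Thus $\norm{f}{1}\le\norm{f}{\hu}$, and $\hu(M)$ is a Banach space.

\section{The heat semigroup and the operator \texorpdfstring{$\cU$}{U} on \texorpdfstring{$L^1(M)$}{L1(M)}}

\subsection{The heat semigroup and its resolvent}
For $0<t\le1$ let $\cQ_t$ be the integral operator with kernel
\[
q_t(x,y)=t^{-n/2}\,\e^{-(\nu+2)\,d(x,y)/\sqrt t}.
\]
The left hand side of \eqref{f: Gauss} is at most $Cq_t(x,y)$. Splitting $M$ into annuli of width $\sqrt t$ centred at $y$ and using \eqref{f: volume}, we get
\begin{equation}\label{f: moment}
\int_Mq_t(x,y)\,\e^{d(x,y)/\sqrt t}\wrt\mu(x)\le C\sum_{j\ge0}(j+1)^n\,\e^{-j}\le C.
\end{equation}
Since $q_t$ is symmetric, the operators $\cQ_t$ are uniformly bounded on $L^1(M)$ and on $L^\infty(M)$. Hence
\begin{equation}\label{f: gradient}
\norm{\nabla\cH_tg}{p}\le C\,t^{-1/2}\,\norm{g}{p}\qquad (p=1,\infty,\quad 0<t\le1).
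\end{equation}
Also, by \eqref{f: Gauss}, $\cH_t$ maps $L^1(M)$ boundedly to $L^1(M)\cap L^\infty(M)$ for each $t>0$. By the spectral gap,
\begin{equation}\label{f: ultra}
\norm{\cH_tg}{2}\le \e^{-b(t-1)}\norm{\cH_1g}{2}\le C\,\e^{-bt}\,\norm{g}{1}\qquad (t\ge1).
\end{equation}
The operators
\begin{equation}\label{f: J}
\cJ=\int_0^\infty\e^{-t}\,\cH_t\wrt t,\qquad \cJ^{1/2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\e^{-t}\,\cH_t\wrt t
\end{equation}
are contractions of $L^1(M)$ and of $L^2(M)$.

\begin{proposition}\label{p: smoothing}
The operator $\cJ$ is bounded from $L^1(M)$ to $\hu(M)$.
\end{proposition}

\begin{proof}
Let $r=2^{-m}$, with $m$ a nonnegative integer. We first check that a bounded function $\phi$ vanishing outside $B_r(z)$ satisfies
\begin{equation}\label{f: bump}
\norm{\phi}{\hu}\le C\,(m+1)\,r^n\,\norm{\phi}{\infty}.
\end{equation}
Let $s=\int_M\phi\wrt\mu$, and let $\chi_j$ be the indicator function of $B_{2^{-j}}(z)$ divided by its integral. Then
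\[
\phi=(\phi-s\chi_m)+\sum_{j=1}^ms\,(\chi_j-\chi_{j-1})+s\chi_0.
\]
By \eqref{f: volume}, each of these $m+2$ terms is an atom times a scalar of modulus at most $Cr^n\norm{\phi}{\infty}$. This gives \eqref{f: bump}.

Now take $g$ in $L^1(M)$ and $0<t\le1$, and choose $r=2^{-m}$ with $r\le\sqrt t<2r$. Let $Z$ be a maximal $r$-separated subset of $M$. The balls $B_{r/2}(z)$, $z\in Z$, are disjoint, and $M$ can be partitioned into measurable sets $E_z\subseteq B_r(z)$. For $x,x'$ in $B_r(z)$ we have $q_t(x,\cdot)\le Cq_t(x',\cdot)$, so that $|\cH_tg(x)|\le C\cQ_t|g|(x')$. Apply \eqref{f: bump} to each function $\mathbf 1_{E_z}\cH_tg$, and average over $x'$ in $B_{r/2}(z)$. We obtain
\[
\norm{\cH_tg}{\hu}\le C\,(m+1)\sum_{z\in Z}\int_{B_{r/2}(z)}\cQ_t|g|\wrt\mu\le C\log(2/t)\,\norm{g}{1}.
\]
By the semigroup law, it follows that $\norm{\cH_tg}{\hu}\le C\norm{g}{1}$ for $t\ge1$, and that $t\mapsto\cH_tg$ is continuous from $(0,\infty)$ to $\hu(M)$. So the integral defining $\cJ g$ converges absolutely in $\hu(M)$, and its norm is at most $C\norm{g}{1}$.
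\end{proof}

\subsection{The operator \texorpdfstring{$\cU$}{U}}
For $\gamma>0$ write $(1-z)^\gamma=\sum_{k\ge0}c_k^\gamma z^k$. Then $c_0^\gamma=1$ and $c_{k+1}^\gamma=c_k^\gamma\,(k-\gamma)/(k+1)$. If $\gamma$ is an integer, the sum is finite. Otherwise
\begin{equation}\label{f: coefficients}
|c_k^\gamma|\asymp k^{-1-\gamma}\quad\text{for $k\ge1$,}\qquad\text{and the $c_k^\gamma$ with $k>\gamma$ have the same sign.}
\end{equation}
In either case the series
\begin{equation}\label{f: binomial}
\cU^\gamma=\sum_{k\ge0}c_k^\gamma\,\cJ^k
\end{equation}
converges in operator norm on $L^1(M)$ and on $L^2(M)$. On $L^2(M)$ its sum is the spectrally defined power of $\cU$. As atoms lie in $L^2(M)$, its restriction to $\hu(M)$ is the operator $\cU^\gamma$ of \cite{MaMV}.

\begin{proposition}\label{p: U}
For every $\gamma>0$ the following hold:
\begin{enumerate}
\item[(i)] $\cU^\gamma$ is injective on $L^1(M)$;
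\item[(ii)] $\cU^\gamma-\cI$ is bounded from $L^1(M)$ to $\hu(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\cU^\gamma g=0$, then $\cH_tg$ is in $L^2(M)$ and $\cU^\gamma\cH_tg=0$ for all $t>0$. Since $b>0$, $\cU^\gamma$ is invertible on $L^2(M)$, so $\cH_tg=0$. Letting $t\to0$ proves (i).

For (ii), write $\cU^\gamma-\cI=\cJ\sum_{k\ge1}c_k^\gamma\cJ^{k-1}$ and apply Proposition~\ref{p: smoothing}.
\end{proof}

\section{The family of spaces \texorpdfstring{$\fX^\gamma(M)$}{X(M)}}

\subsection{Definition and a characterisation}

\begin{definition}[\cite{MaMV}]
For $\gamma>0$ we set $\fX^\gamma(M)=\cU^\gamma[\hu(M)]$, with the norm $\norm{\cU^\gamma g}{\fX^\gamma}=\norm{g}{\hu}$.
\end{definition}

\begin{proposition}\label{p: characterisation}
Let $g$ be in $L^1(M)$, and set $f=\cU^\gamma g$. Then $f$ is in $\hu(M)$ if and only if $g$ is. In that case $f$ is in $\fX^\gamma(M)$, and
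\[
\norm{f}{\fX^\gamma}\asymp\norm{f}{\hu}+\norm{g}{1}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p: U}, $\norm{f-g}{\hu}\le C\norm{g}{1}$. Moreover $\norm{g}{1}\le\norm{g}{\hu}$.
\end{proof}

\subsection{Failure of atomic decomposition for noninteger \texorpdfstring{$\gamma$}{gamma}}\label{ss: atomic}
Consider any family of compactly supported ``atoms'' that is bounded in $\fX^\gamma(M)$. Their sums with summable coefficients lie in the closure of the compactly supported elements of $\fX^\gamma(M)$. The next theorem therefore excludes every atomic decomposition.

\begin{theorem}\label{t: no atoms}
If $\gamma>0$ is not an integer, then the compactly supported elements of $\fX^\gamma(M)$ are not dense in $\fX^\gamma(M)$.
\end{theorem}

\begin{proof}
Fix $o$ in $M$, and set $\rho=d(o,\cdot)$ and $m=\lceil\gamma\rceil$. For positive integers $N$ define
\[
\cA_N=\frac1N\sum_{k=0}^{N-1}\cJ^k,\qquad \Lambda_N(f)=\int_{\{\rho\ge KN\}}\cA_N^mf\wrt\mu,
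\]
where the constant $K$ is chosen in Step~2. We estimate $\Lambda_N$ in three ways.

\emph{Step 1: an upper bound on the range of $\cU^\gamma$.} Let $\theta=\gamma/m$, which is in $(0,1)$. The numbers $c_k^\theta$, $k\ge1$, are negative and have sum $-1$. Hence $\cU^\theta=\sum_{k\ge1}|c_k^\theta|\,(\cI-\cJ^k)$. The identity $(\cI-\cJ^k)\cA_N=(k/N)\,(\cI-\cJ^N)\cA_k$ shows that $\opnorm{(\cI-\cJ^k)\cA_N}{1}\le2\min(1,k/N)$. By \eqref{f: coefficients}, $\opnorm{\cU^\theta\cA_N}{1}\le CN^{-\theta}$. Taking the $m$th power gives
\begin{equation}\label{f: step1}
|\Lambda_N(\cU^\gamma g)|\le C\,N^{-\gamma}\,\norm{g}{1}\qquad\forall g\in L^1(M).
\end{equation}

\emph{Step 2: rapid decay on localised functions.} By \eqref{f: moment} there is $D\geq1$ such that $\int_Mh_t(x,y)\,\e^{d(x,y)}\wrt\mu(x)\le D$ for $t\le1$. By the semigroup law and the triangle inequality, this integral is at most $D^{t+1}$ for all $t>0$. For $0<\delta<1$, Jensen's inequality then shows that $\cH_t$ has norm at most $D^{\delta(t+1)}$ on $L^1(\e^{\delta\rho}\mu)$. By \eqref{f: J} we may fix $\delta$ so small that $\cJ$ has norm at most $\e$ on this space. Then $\cA_N^m$ has norm at most $\e^{mN}$. With $K=(m+1)/\delta$, we get
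\begin{equation}\label{f: step2}
|\Lambda_N(f)|\le\e^{-N}\int_M|f|\,\e^{\delta\rho}\wrt\mu.
\end{equation}

\emph{Step 3: a lower bound.} Let $a$ be the atom $\mu(B_1(o))^{-1}\mathbf 1_{B_1(o)}$. The function $\cA_N^m\cJ^ka$ is nonnegative, has integral $1$, and has $L^2(M)$ norm at most $C(1+b)^{-k}$. So $\Lambda_N(\cJ^ka)\ge0$ for all $k$, and
\[
\Lambda_N(\cJ^ka)\ge1-C\,(1+b)^{-k}\,\mu(B_{KN}(o))^{1/2}.
\]
By \eqref{f: volume} there is $K'\ge m$, independent of $N$, such that the right hand side is at least $1/2$ when $k\ge K'N$. Now expand $\Lambda_N(\cU^\gamma a)$ by \eqref{f: binomial}. The terms with $k\ge m$ have the same sign by \eqref{f: coefficients}. Those with $k<m$ are $O(\e^{-N})$ by Step~2. Hence
\begin{equation}\label{f: step3}
|\Lambda_N(\cU^\gamma a)|\ge\frac12\sum_{k\ge K'N}|c_k^\gamma|-C\e^{-N}\ge c\,N^{-\gamma}-C\e^{-N}.
\end{equation}

To conclude, suppose that $f=\cU^\gamma g$ has compact support, with $g$ in $\hu(M)$. By \eqref{f: step2}, $\Lambda_N(f)=O(\e^{-N})$. Then \eqref{f: step3} and \eqref{f: step1} give
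\[
c\,N^{-\gamma}-O(\e^{-N})\le|\Lambda_N(\cU^\gamma(a-g))|\le C\,N^{-\gamma}\,\norm{a-g}{1},
\]
where only the $O(\e^{-N})$ term has a constant depending on $f$. Multiply by $N^\gamma$ and let $N\to\infty$. We find that $\norm{\cU^\gamma a-f}{\fX^\gamma}\ge\norm{a-g}{1}\ge c/C$. So $\cU^\gamma a$ is not a limit of compactly supported elements.
\end{proof}

\begin{remark}
In rank one, \cite[Theorem~4.15]{MaMV} reaches this conclusion through a finer description of the compactly supported elements of $\fX^\gamma(M)$, which turn out to lie in $\fX^{\lceil\gamma\rceil}(M)$. We neither use nor reprove that description.
\end{remark}

\section{The modified Riesz--Hardy space}

Split the integral
\[
\cL^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\cH_t\wrt t
\]
at $t=1$. By \eqref{f: ultra} and the spectral gap, $\cL^{-1/2}$ is bounded on $L^1(M)+L^2(M)$. Thus $\cR f=\nabla\cL^{-1/2}f$ is a well defined distribution for every $f$ in $L^1(M)$. The \emph{modified Riesz--Hardy space} is
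\[
\widetilde H^1_{\cR}(M)=\{f\in\hu(M):|\cR f|\in L^1(M)\}.
\]
The identities
\begin{equation}\label{f: identities}
\cL^{-1/2}\,\cU^{1/2}=\cJ^{1/2},\qquad \cU^{1/2}\bigl(\cU^{1/2}+\cJ^{1/2}\cL^{-1/2}\bigr)=\cU+\cJ=\cI
\end{equation}
hold on $L^2(M)$ by the spectral theorem. They extend to $L^1(M)+L^2(M)$ by density, since all the operators involved are bounded there.

We need one estimate for each inclusion in \eqref{f: main}.

\begin{proposition}\label{p: local Riesz}
If $g$ is in $\hu(M)$, then $\norm{\nabla\cJ^{1/2}g}{1}\le C\norm{g}{\hu}$.
\end{proposition}

\begin{proof}
Since $\cJ^{1/2}$ is bounded on $L^1(M)$ and the distributional gradient is a closed operator, it suffices to consider an atom $a$. Let $B=B_r(z)$ be its ball, and set $\Omega=\{x:d(x,z)>2r\}$.

We have $\norm{\nabla\cJ^{1/2}a}{2}=\norm{\cL^{1/2}\cJ^{1/2}a}{2}\le\norm{a}{2}$. So, by the Cauchy--Schwarz inequality and \eqref{f: volume},
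\[
\norm{\nabla\cJ^{1/2}a}{L^1(M\setminus\Omega)}\le\mu(B_{3r}(z))^{1/2}\,\mu(B)^{-1/2}\le C.
\]

If $t\le r^2$, then \eqref{f: Gauss} and \eqref{f: moment} give
\[
\norm{\nabla\cH_ta}{L^1(\Omega)}\le C\,t^{-1/2}\,\e^{-r/\sqrt t}\le C/r.
\]
If $t>r^2$, set $s=\min(t,1)/2$. We claim that $\norm{\cH_sa}{1}\le Cr/\sqrt s$. This is clear if $r=1$. Otherwise $a$ has integral zero, and for every bounded $\phi$ the estimate \eqref{f: gradient} with $p=\infty$ yields
\[
\Bigl|\int_M\phi\,\cH_sa\wrt\mu\Bigr|=\Bigl|\int_Ba\,\bigl(\cH_s\phi-\cH_s\phi(z)\bigr)\wrt\mu\Bigr|\le C\,\frac r{\sqrt s}\,\norm{\phi}{\infty}.
\]
This proves the claim. Since $t-s\ge s$, the estimate \eqref{f: gradient} with $p=1$ now gives
\[
\norm{\nabla\cH_ta}{1}\le C\,s^{-1/2}\,\norm{\cH_{t-s}a}{1}\le C\,r/s\le C\,\e^t\,r/t.
\]
Inserting the two bounds in \eqref{f: J}, we conclude that
\[
\norm{\nabla\cJ^{1/2}a}{L^1(\Omega)}\le C\int_0^\infty t^{-1/2}\min(1/r,\,r/t)\wrt t=4C.\qedhere
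\]
\end{proof}

In the next statement $u$ is not assumed to be integrable. This matters, because we shall take $u=\cL^{-1/2}f$.

\begin{proposition}\label{p: Sobolev}
If $u$ is in $L^1(M)+L^2(M)$ and $|\nabla u|$ is in $L^1(M)$, then $u$ is in $L^1(M)$ and $\norm{u}{1}\le C\norm{\nabla u}{1}$.
\end{proposition}

\begin{proof}
Let $w$ be a real function in $L^1(M)\cap L^\infty(M)$ with $|\nabla w|$ in $L^1(M)$. By the spectral gap, Green's formula and \eqref{f: gradient} with $p=\infty$,
\begin{equation}\label{f: Ledoux}
\begin{aligned}
(1-\e^{-b})\,\norm{w}{2}^2
&\le\int_M(w-\cH_1w)\,w\wrt\mu=\int_0^1\!\!\int_M(\cL\cH_tw)\,w\wrt\mu\wrt t\\
&=\int_0^1\!\!\int_M\langle\nabla\cH_tw,\nabla w\rangle\wrt\mu\wrt t\le C\,\norm{w}{\infty}\,\norm{\nabla w}{1}.
\end{aligned}
\end{equation}
To justify Green's formula, multiply $w$ by a compactly supported cutoff that equals $1$ on $B_R(o)$ and has Lipschitz constant $1/R$. The error term is at most $R^{-1}\norm{\nabla\cH_tw}{\infty}\norm{w}{1}$, which tends to $0$ as $R\to\infty$.

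We may assume that $u$ is real. For each integer $k$ set
\[
w_k=\min\bigl((|u|-2^k)_+,\,2^k\bigr).
\]
The set $\{|u|>2^k\}$ has finite measure, so \eqref{f: Ledoux} applies to $w_k$. Since $w_k=2^k$ wherever $|u|\ge2^{k+1}$, we obtain
\[
2^k\,\mu\bigl(\{|u|\ge2^{k+1}\}\bigr)\le C\int_{\{2^k<|u|<2^{k+1}\}}|\nabla u|\wrt\mu.
\]
Sum over $k$. The left hand sides add up to at least $\norm{u}{1}/2$, and the right hand sides to at most $C\norm{\nabla u}{1}$.
\end{proof}

\begin{theorem}\label{t: main}
The spaces $\widetilde H^1_{\cR}(M)$ and $\fX^{1/2}(M)$ are equal, and
\[
\norm{f}{\fX^{1/2}}\asymp\norm{f}{\hu}+\norm{\cR f}{1}.
\]
\end{theorem}

\begin{proof}
Suppose that $f=\cU^{1/2}g$, with $g$ in $\hu(M)$. Then $f$ is in $\hu(M)$ by Proposition~\ref{p: characterisation}, and $\cR f=\nabla\cJ^{1/2}g$ by \eqref{f: identities}. By Proposition~\ref{p: local Riesz},
\[
\norm{f}{\hu}+\norm{\cR f}{1}\le C\norm{g}{\hu}=C\norm{f}{\fX^{1/2}}.
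\]

Conversely, suppose that $f$ is in $\widetilde H^1_{\cR}(M)$. Proposition~\ref{p: Sobolev} applies to $u=\cL^{-1/2}f$, and gives $\norm{u}{1}\le C\norm{\cR f}{1}$. Hence
\[
g=\cU^{1/2}f+\cJ^{1/2}u
\]
is in $L^1(M)$, with $\norm{g}{1}\le C(\norm{f}{1}+\norm{\cR f}{1})$. By \eqref{f: identities}, $\cU^{1/2}g=f$. Since $f$ is in $\hu(M)$, Proposition~\ref{p: characterisation} shows that $f$ is in $\fX^{1/2}(M)$, and that
\[
\norm{f}{\fX^{1/2}}\le C\bigl(\norm{f}{\hu}+\norm{g}{1}\bigr)\le C\bigl(\norm{f}{\hu}+\norm{\cR f}{1}\bigr).\qedhere
\]
\end{proof}

Together, Theorems~\ref{t: no atoms} and~\ref{t: main} show that $\widetilde H^1_{\cR}(M)$ has no atomic decomposition on any manifold satisfying the standing assumptions.

\end{document}
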